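\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\Abs}[1]{\Bigl\lvert#1\Bigr\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title[Optimal rate in the CLT for $m$-dependent variables]
{The optimal rate in the central limit theorem for $m$-dependent random variables and fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Central limit theorem; Dependency graph; Lindeberg condition; $m$-dependent random field; Nonuniform bound; Total variation distance; Wasserstein distance}
\subjclass[2020]{60F05, 60G60}

\begin{abstract}
Let $S$ be the sum of finitely many centered, square integrable, $m$-dependent random variables $X_i$ indexed by points of $\mathbb{Z}^d$. Let $\sigma^2=E(S^2)>0$ and
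$$U(c)=\frac{m^d}{\sigma^2}\sum_iE\Bigl[X_i^2\,1\bigl\{\abs{X_i}>c\,\sigma/m^d\bigr\}\Bigr].$$
With no further assumption, we prove that
$$\Abs{P\Bigl(\frac S\sigma\le x\Bigr)-\Phi(x)}\le\frac{C_d}{(1+\abs x)^3}\int_0^{1+\abs x}\min\{1,U(c)\}\,dc\qquad\text{for all }x.$$
Hence the Wasserstein and Kolmogorov distances between $S/\sigma$ and the standard normal law are at most $C_d\int_0^1\min\{1,U(c)\}\,dc\le C_d\{c+U(c)\}$. A matching lower bound holds for every prescribed majorant of $U$. For $d=1$, this solves a problem of Janson, Pratelli and Rigo, whose Wasserstein bound has order $c^{1/3}+U(c/2)^{1/2}$. The proof covers all dependency graphs of bounded degree and also gives an estimate in total variation.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The central limit theorem (CLT) for $m$-dependent random variables goes back to Hoeffding and Robbins \cite{HR}, Diananda \cite{DIAN} and Orey \cite{OREY}. Later work, such as \cite{BERK} and \cite{RW}, allowed $m$ to grow, and Utev \cite{UT} showed that one condition of Lindeberg type is enough; see also Janson \cite{J21}. Janson, Pratelli and Rigo \cite{JPR} attached a rate of convergence to Utev's theorem and left the best rate as an open problem. Here we find the best rate, for sequences and for random fields of any dimension.

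\medskip

Our bounds concern one row of an array, so the row index is omitted. Let $d,m\ge1$ be integers, $\Gamma\subset\mathbb{Z}^d$ a finite set, $(X_i:i\in\Gamma)$ real random variables and $S=\sum_{i\in\Gamma}X_i$. The standing assumptions are
\begin{gather}
(X_i:i\in\Gamma)\text{ is }m\text{-dependent},\label{c1}\\
E(X_i)=0\text{ and }E(X_i^2)<\infty\text{ for all }i,\qquad\sigma^2:=E(S^2)>0.\label{c2}
\end{gather}
For $c,y>0$, put
$$U(c)=\frac{m^d}{\sigma^2}\sum_{i\in\Gamma}E\Bigl[X_i^2\,1\bigl\{\abs{X_i}>c\,\sigma/m^d\bigr\}\Bigr],\qquad\Delta(y)=\int_0^y\min\{1,U(c)\}\,dc.$$
Let $Z$ be standard normal, with distribution function $\Phi$, and write $d_W$, $d_K$ and $d_{TV}$ for the Wasserstein, Kolmogorov and total variation distances. The main result of \cite{JPR} states that, for $d=1$ and all $c>0$,
\begin{equation}\label{old}
d_W(S/\sigma,Z)\le30\,\bigl\{c^{1/3}+12\,U(c/2)^{1/2}\bigr\}.
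\end{equation}
We prove (Theorem \ref{main}) that, with $C_d$ depending only on $d$,
\begin{equation}\label{nonunif}
\abs{P(S/\sigma\le x)-\Phi(x)}\le C_d\,\frac{\Delta(1+\abs x)}{(1+\abs x)^3}\qquad\text{for all }x\in\mathbb{R},
\end{equation}
and consequently
\begin{equation}\label{unif}
d_W(S/\sigma,Z)+d_K(S/\sigma,Z)\le C_d\,\Delta(1)\le C_d\,\{c+U(c)\}\qquad\text{for all }c>0.
\end{equation}
Thus both powers in \eqref{old} can be raised to $1$. For $d=1$, a separate argument gives the explicit bound $d_W(S/\sigma,Z)\le5000\,\{c+U(c)\}$ (Theorem \ref{explicit}). Moreover, $\Delta(1)$ has the right order for every prescribed majorant of $U$ and for all $m$ and $d$ (Theorem \ref{lower}).

\medskip

The point of \eqref{nonunif} is the minimum in the definition of $\Delta$. For independent summands and $m=1$ one has $U\le1$, and \eqref{nonunif} is the inequality of Bikelis \cite{BIK}. Under dependence, neighboring summands may cancel, and $U(0+)$ can be arbitrarily large. The bounds of Shergin \cite{SHER} and Chen and Shao \cite{CS}, and the recent sharper bound of Janisch \cite{JAN}, are all at least of order $\int_0^1U(c)\,dc$. This integral may diverge along an array for which $U(c)\to0$ for every $c>0$. Inequality \eqref{unif} improves on both this type of bound and \eqref{old}; details are in Section \ref{rate}. It also contains the following CLT.

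\begin{cor}\label{clt}
Fix $d$ and consider a sequence of fields satisfying \eqref{c1}--\eqref{c2}, with arbitrary $\Gamma_n$ and $m_n$. If $U_n(c)\to0$ for every $c>0$, then $S_n/\sigma_n\to Z$ in distribution.
\end{cor}

For $d=1$, this is Utev's theorem. For $d\ge2$, the versions known to us, such as Heinrich's \cite{HEIN}, need in addition some control of $\sum_iE(X_i^2)/\sigma^2$. The martingale arguments of \cite{J21,JPR} use the order structure of $\mathbb{Z}$. We replace them by an inequality (Lemma \ref{riesz}) which says that the influences of well separated regions on $S^2$ add up to at most $2\sigma^2$.

\medskip

Section \ref{prelim} collects notation and tools. The upper bounds are proved in Section \ref{upper}. Section \ref{rate} deals with total variation, optimality and earlier results. No attempt is made to optimize constants.

\section{Preliminaries}\label{prelim}

Condition \eqref{c1} means that $(X_i:i\in A)$ and $(X_i:i\in B)$ are independent whenever $\norm{i-j}_\infty>m$ for all $i\in A$ and $j\in B$. For $d=1$, this agrees with the definition through past and future used in \cite{JPR}: cut $A\cup B$ at the gaps longer than $m$.

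For real random variables $X$ and $Y$, the distance $d_K(X,Y)$ is the supremum of $\abs{P(X\le x)-P(Y\le x)}$ over $x$, and $d_W(X,Y)$ is its integral. Also, $d_{TV}(X,Y)$ is the supremum of $\abs{P(X\in A)-P(Y\in A)}$ over Borel sets $A$. We use two classical inequalities. The first is Esseen's \cite[Section 5.1]{PET}: if $Y$ is normal with variance $1$, and $\phi$ and $\psi$ are the characteristic functions of $X$ and $Y$, then for an absolute constant $C_0$ and all $t_0>0$,
\begin{equation}\label{esseen}
d_K(X,Y)\le C_0\Bigl\{\int_{-t_0}^{t_0}\frac{\abs{\phi(t)-\psi(t)}}{\abs t}\,dt+\frac1{t_0}\Bigr\}.
\end{equation}
The second is Stein's \cite[Lemma 2.4]{CGS}: if $E(X^2)<\infty$, then
\begin{equation}\label{stein}
d_W(X,Z)\le\sup\bigl\{\abs{E[Xf(X)-f'(X)]}:\abs{f'}\le1,\ f'\text{ is $2$-Lipschitz}\bigr\}.
\end{equation}

\medskip

Let $G$ be a graph on a finite set $V$, with maximum degree at most $D$. Given real random variables $(X_v:v\in V)$, let $\F_A=\sigma(X_v:v\in A)$. Then $G$ is a \emph{dependency graph} if $\F_A$ and $\F_B$ are independent whenever $A$ and $B$ are at graph distance at least $2$. From here to the end of Subsection \ref{proofgraph}, except where fields are mentioned, $(X_v)$ is a centered and square integrable family with dependency graph $G$, $S=\sum_vX_v$ and $\sigma^2=E(S^2)$. The letter $C$ stands for constants depending only on $D$.

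We write $N[A]$ for the set of vertices within distance $1$ of $A$. Every set of vertices can be split into $D+1$ sets containing no edges, and the variables indexed by such a set are independent. In particular, if $W_v$ is a function of $X_v$, then
\begin{equation}\label{var}
\Var\Bigl(\sum_vW_v\Bigr)\le(D+1)\sum_vE(W_v^2).
\end{equation}
When $\sigma>0$, define
$$L(c)=\frac1{\sigma^2}\sum_vE\bigl[X_v^2\,1\{\abs{X_v}>c\,\sigma\}\bigr],\qquad\Lambda(y)=\int_0^y\min\{1,L(c)\}\,dc.$$

\begin{lem}\label{tail}
Let $\sigma=1$ and $0<a\le y$.
\begin{itemize}
\item[(a)] If $\Lambda(y)<y$, then $L(\Lambda(y))\le1$.
\item[(b)] If $L(a)\le1$, then $\sum_vE\bigl[X_v^2\min\{\abs{X_v},y\}\,1\{\abs{X_v}>a\}\bigr]\le\Lambda(y)$.
\item[(c)] If $L(a)\le1\le a$ and $W=\sum_v\abs{X_v}\,1\{\abs{X_v}>a\}$, then
$$P(W>y/8)\le C\,\Lambda(y)/y^3.$$
\end{itemize}
\end{lem}

\begin{proof}
The function $L$ is nonincreasing and right-continuous. Hence $c<y$ and $L(c)>1$ imply $\Lambda(y)>c$, which gives (a). The sum in (b) equals $aL(a)+\int_a^yL(c)\,dc$, and $aL(a)\le\Lambda(a)$.

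For (c), let $W_v=\min\{\abs{X_v},y\}\,1\{\abs{X_v}>a\}$. Then $W_v\le W_v^2\le W_v^3$ and $\sum_vE(W_v)\le L(a)\le1$. So, if $I$ contains no edges,
$$E\Bigl(\sum_{I}W_v\Bigr)^3\le\sum_IEW_v^3+3\sum_IEW_v^2\sum_IEW_v+\Bigl(\sum_IEW_v\Bigr)^3\le5\sum_IEW_v^3.$$
By (b), $E(\sum_VW_v)^3\le5(D+1)^2\Lambda(y)$. Since $W>y/8$ implies $\sum_VW_v>y/8$, Markov's inequality applies.
\end{proof}

Our last tool comes from statistical mechanics. Call a nonempty set $\gamma\subset V$ a \emph{polymer} if it becomes connected when all pairs of vertices at distance at most $3$ are joined. Each $T\subset V$ is uniquely a union of polymers at mutual distances at least $4$; let $\mathcal{C}(T)$ be the collection of these. Let $\gamma^+$ be the set of vertices within distance $3$ of $\gamma$, and put
$$K=(D+1)^3,\qquad\eta=(3K^22^K)^{-1}.$$
Then $\abs{\gamma^+}\le K\abs\gamma$. A walk around a spanning tree shows that a given vertex lies in at most $K^{2(k-1)}$ polymers of size $k$. Therefore
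\begin{equation}\label{count}
\sum_{\gamma\ni v}(2^K\eta)^{\abs\gamma}\le\frac12\qquad\text{for all }v\in V.
\end{equation}
For complex weights $w=(w_\gamma)$ and $A\subset V$, define
$$\Xi_A(w)=\sum_{T\subset A}\ \prod_{\gamma\in\mathcal{C}(T)}w_\gamma.$$
Part (a) of the next lemma is a standard induction, see \cite{DOB,SS}; its short proof is included.

\begin{lem}\label{polymer}
\textup{(a)} If $\abs{w_\gamma}\le\eta^{\abs\gamma}$ for all $\gamma$, then $\Xi_A(w)\ne0$ and $\abs{\Xi_{A\setminus\{v\}}(w)}\le2\abs{\Xi_A(w)}$ for all $v\in A\subset V$.

\textup{(b)} Let $w_\gamma(s)=w_\gamma+p_\gamma s+r_\gamma s^2/2$, where $\abs{w_\gamma}\le(\eta/2)^{\abs\gamma}$, and let $g(s)=\Xi_V(w(s))$. Then
$$\abs{(g'/g)'(0)}\le\sum_\gamma(2^{K+1}/\eta)^{\abs\gamma}\,\bigl(\abs{r_\gamma}+\abs{p_\gamma}^2\bigr).$$
\end{lem}

\begin{proof}
(a) We argue by induction on $\abs A$, starting from $\Xi_\emptyset=1$. We have
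$$\Xi_A=\Xi_{A\setminus\{v\}}+\sum_{\gamma:\,v\in\gamma\subset A}w_\gamma\,\Xi_{A\setminus\gamma^+}.$$
By the induction hypothesis, $\abs{\Xi_{A\setminus\gamma^+}}\le2^{K\abs\gamma}\abs{\Xi_{A\setminus\{v\}}}$. So \eqref{count} gives $\abs{\Xi_A}\ge\abs{\Xi_{A\setminus\{v\}}}/2>0$.

(b) Write $\partial_\gamma=\partial/\partial w_\gamma$, $\omega_\gamma=(\eta/2)^{\abs\gamma}$ and $R_\gamma=\partial_\gamma\Xi_V/\Xi_V=\Xi_{V\setminus\gamma^+}/\Xi_V$. On the polydisc in (a), $R_\gamma$ is analytic and $\abs{R_\gamma}\le2^{K\abs\gamma}$. If $\abs{u_{\gamma'}}=\omega_{\gamma'}$ for all $\gamma'$, then $w+\zeta u$ lies in that polydisc for $\abs\zeta\le1$. Cauchy's estimate in $\zeta$, with a suitable choice of the arguments of the $u_{\gamma'}$, yields
$$\sum_{\gamma'}\omega_{\gamma'}\abs{\partial_{\gamma'}R_\gamma(w)}\le2^{K\abs\gamma}.$$
By the chain rule,
$$(g'/g)'(0)=\sum_\gamma r_\gamma R_\gamma(w)+\sum_{\gamma,\gamma'}p_\gamma p_{\gamma'}\,\partial_{\gamma'}R_\gamma(w).$$
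Now $\partial_{\gamma'}R_\gamma=\partial_\gamma R_{\gamma'}$ and $2\abs{p_\gamma p_{\gamma'}}\le\abs{p_\gamma}^2\omega_{\gamma'}/\omega_\gamma+\abs{p_{\gamma'}}^2\omega_\gamma/\omega_{\gamma'}$. Hence the double sum is at most $\sum_\gamma\abs{p_\gamma}^22^{K\abs\gamma}/\omega_\gamma$ in absolute value.
\end{proof}

\section{Upper bounds for Wasserstein and Kolmogorov distances}\label{upper}

The central result of the paper is the following.

\begin{thm}\label{main}
For each $d$, there is a constant $C_d$ such that \eqref{nonunif} and \eqref{unif} hold for every field satisfying \eqref{c1}--\eqref{c2}.
\end{thm}

We obtain it from a statement about dependency graphs.

\begin{thm}\label{graph}
Let $(X_v:v\in V)$ be centered and square integrable, with a dependency graph of maximum degree at most $D$, and let $\sigma>0$. There is a constant $C$, depending only on $D$, such that
$$\abs{P(S/\sigma\le x)-\Phi(x)}\le C\,\frac{\Lambda(1+\abs x)}{(1+\abs x)^3}\qquad\text{for all }x\in\mathbb{R}.$$
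\end{thm}

To pass from Theorem \ref{graph} to Theorem \ref{main}, we group the variables as in \cite[Lemma 6]{JPR}. Tile $\mathbb{Z}^d$ by cubes $Q_v$, $v\in\mathbb{Z}^d$, of side $m$, and let $Y_v$ be the sum of the $X_i$ with $i\in Q_v\cap\Gamma$. Joining $v$ and $v'$ when $\norm{v-v'}_\infty=1$ gives a dependency graph for $(Y_v)$ with $D=3^d-1$. Let $\bar Y_v$ be the corresponding sum of the variables $X_i\,1\{\abs{X_i}>c\sigma/m^d\}$. Then $\abs{Y_v}\le\abs{\bar Y_v}+c\sigma$, so that $\abs{Y_v}\le2\abs{\bar Y_v}$ on $\{\abs{Y_v}>2c\sigma\}$. By the Cauchy--Schwarz inequality, the functions $L$ and $\Lambda$ of $(Y_v)$ satisfy
\begin{equation}\label{group}
L(2c)\le4\,U(c),\qquad\Lambda(y)\le8\,\Delta(y).
\end{equation}
This proves \eqref{nonunif}. Since $U$ is nonincreasing, $\Delta(y)\le y\,\Delta(1)$ for $y\ge1$, and $\Delta(1)\le c+U(c)$. Taking the supremum and the integral over $x$ in \eqref{nonunif} gives \eqref{unif}.

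\medskip

Theorem \ref{graph} is proved in the next three subsections. The fourth contains the explicit bound for $d=1$.

\subsection{Local influences on the variance}
For $A\subset V$, put
$$\mu_A=E(S\mid\F_A),\qquad\rho_A=E(S^2\mid\F_A)-\sigma^2.$$
For a bounded complex random variable $g$, define a polynomial in $s$ by
$$J(g)=E(g)+s\,E(Sg)+\frac{s^2}2\,E\bigl[(S^2-\sigma^2)\,g\bigr].$$
Note that $J$ is linear and $J(1)=1$. The proof of (b) below uses a Riesz product, a device familiar from the theory of lacunary series.

\begin{lem}\label{riesz}
Let $A_1,\ldots,A_k\subset V$ be at mutual distances at least $4$.
\begin{itemize}
\item[(a)] If each $g_i$ is bounded and $\F_{A_i}$-measurable, then
$$J(g_1\cdots g_k)\equiv J(g_1)\cdots J(g_k)\pmod{s^3}.$$
\item[(b)] $\sum_iE(\mu_{A_i}^2)\le\sigma^2$ and $\sum_iE\abs{\rho_{A_i}}\le2\sigma^2$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By multilinearity and $J(1)=1$, we may assume that $k\ge2$ and $E(g_i)=0$ for all $i$. Let $g=g_1\cdots g_k$. If some $N[A_i]$ contains neither $u$ nor $v$, then $g_i$ is independent of $X_u$, $X_v$ and the other $g_j$ jointly, so $E(X_uX_vg)=0$. The sets $N[A_i]$ are disjoint. Hence $E(S^2g)=0$ if $k\ge3$, and in the same way $E(g)=E(Sg)=0$ if $k\ge2$. This settles the case $k\ge3$, where both sides are $\equiv0$.

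If $k=2$, the sets $N[A_1]$ and $N[A_2]$ are at distance at least $2$, so
$$E(S^2g)=2\sum_{u\in N[A_1]}\sum_{v\in N[A_2]}E(X_ug_1)\,E(X_vg_2)=2\,E(Sg_1)\,E(Sg_2).$$
Thus both sides are $\equiv s^2E(Sg_1)E(Sg_2)$.

(b) The $\mu_{A_i}$ are centered and independent, and $E(S\mu_{A_i})=E(\mu_{A_i}^2)$. So the first claim is Bessel's inequality. For the second, let
$$f_i=P(\rho_{A_i}>0)-1\{\rho_{A_i}>0\},\qquad Q=\prod_{i=1}^k(1+f_i)\ge0.$$
Put $p_i=E(Sf_i)$ and $r_i=E[(S^2-\sigma^2)f_i]$. Since $E(\rho_{A_i})=0$, we have $r_i=-E\abs{\rho_{A_i}}/2$. By (a), $J(Q)\equiv\prod_i(1+p_is+r_is^2/2)$, that is,
$$E(Q)=1,\qquad E(SQ)=\sum_ip_i,\qquad E(S^2Q)=\sigma^2+\sum_ir_i+\sum_{i\ne j}p_ip_j.$$
So $Q$ is a probability density, and the variance of $S$ under it equals
$$\sigma^2-\frac12\sum_iE\abs{\rho_{A_i}}-\sum_ip_i^2.$$
A variance is nonnegative, and the claim follows.
\end{proof}

\subsection{The Laplace transform}
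In this subsection, the $X_v$ are bounded. Fix $c>0$ and let
$$\tau_v=E\bigl[\abs{X_v}^3\,1\{\abs{X_v}>c\}\bigr],\qquad\beta=c\,\sigma^2+\sum_v\tau_v.$$
For $z\in\mathbb{C}$ and $A\subset V$, let
$$M_A(z)=E\exp\Bigl(z\sum_{v\in A}X_v\Bigr),\qquad M=M_V,\qquad Y_A=\prod_{v\in A}\bigl(e^{zX_v}-1\bigr).$$

\begin{lem}\label{key}
There is $\delta\in(0,1)$, depending only on $D$, with the following property. Suppose
\begin{equation}\label{zcond}
\abs z\,c\le\delta,\qquad\abs z\,\norm{X_v}_2\le\delta,\qquad\abs{\operatorname{Re}z}\,\norm{X_v}_\infty\le6\qquad\text{for all }v.
\end{equation}
Then, for all $v\in A\subset V$,
\begin{equation}\label{ratio}
E\abs{Y_A}\le(\eta/2)^{\abs A},\qquad M_A(z)\ne0,\qquad\abs{M_{A\setminus\{v\}}(z)}\le2\,\abs{M_A(z)}.
\end{equation}
Moreover,
\begin{equation}\label{second}
\abs{(M'/M)'(z)-\sigma^2}\le C\,\beta\,\abs z,
\end{equation}
and $M(z)=\exp\{\sigma^2z^2/2+\xi(z)\}$ with $\abs{\xi(z)}\le C\beta\abs z^3$.
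\end{lem}

\begin{proof}
With $B=e^6+1$, we have $\abs{e^{zX_v}-1}\le B\min\{1,\abs{zX_v}\}$, and the minimum has mean at most $\delta$. The set $A$ has a subset of size at least $\abs A/(D+1)$ containing no edges. Hence $E\abs{Y_A}\le(B\delta^{1/(D+1)})^{\abs A}$. We take $\delta$ so small that $B\delta^{1/(D+1)}\le\eta/2$. Let
$$w_\gamma=E(Y_\gamma),\qquad p_\gamma=E(SY_\gamma),\qquad r_\gamma=E\bigl[(S^2-\sigma^2)Y_\gamma\bigr].$$
Then $M_A(z)=\sum_{T\subset A}E(Y_T)=\Xi_A(w)$, and \eqref{ratio} follows from Lemma \ref{polymer}(a).

In the notation of Lemma \ref{polymer}(b), $w_\gamma(s)=J(Y_\gamma)$. By Lemma \ref{riesz}(a), modulo $s^3$,
$$g(s)\equiv\sum_{T\subset V}J(Y_T)=J(e^{zS})=M(z)+sM'(z)+\frac{s^2}2\bigl\{M''(z)-\sigma^2M(z)\bigr\}.$$
Therefore $(g'/g)'(0)=(M'/M)'(z)-\sigma^2$. Put $\theta_k=\delta^{k/(D+1)-3}$. We claim that
\begin{equation}\label{claim}
\sum_{\abs\gamma=k}\bigl(\abs{r_\gamma}+\abs{p_\gamma}^2\bigr)\le C_1^k\,\theta_k\,\beta\,\abs z\qquad\text{for all }k\ge1,
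\end{equation}
where $C_1$ depends on $D$ but not on $\delta$. Given \eqref{claim}, choose $\delta$ so that also $2^{K+1}C_1\delta^{1/(D+1)}\le\eta/2$. Then Lemma \ref{polymer}(b) gives \eqref{second}. Since \eqref{zcond} holds on the segment from $0$ to $z$, and $M(0)=1$, $M'(0)=0$, two integrations give the last assertion.

To prove \eqref{claim}, let $\abs\gamma=k$ and write $Y_\gamma=Y'_\gamma+Y''_\gamma$, where
$$Y'_\gamma=Y_\gamma\,1\{\abs{X_u}\le c\text{ for all }u\in\gamma\}.$$
Split $p_\gamma=p'_\gamma+p''_\gamma$ and $r_\gamma=r'_\gamma+r''_\gamma$ accordingly. It is enough to bound the two parts separately.

\smallskip
\emph{Small values.} We have $\norm{Y'_\gamma}_\infty\le(B\abs zc)^k\le\min\{1,B^k\theta_k\abs zc\}$. Conditioning on $\F_\gamma$ gives
$$\abs{r'_\gamma}+\abs{p'_\gamma}^2\le B^k\theta_k\abs z\,c\,\bigl\{E\abs{\rho_\gamma}+E(\mu_\gamma^2)\bigr\}.$$
At most $kK^{2k}$ polymers of size $k$, including $\gamma$, meet $\gamma^+$. Hence the polymers of size $k$ can be split into $kK^{2k}$ classes, each consisting of sets at mutual distances at least $4$. Applying Lemma \ref{riesz}(b) to each class,
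$$\sum_{\abs\gamma=k}\bigl(\abs{r'_\gamma}+\abs{p'_\gamma}^2\bigr)\le3kK^{2k}B^k\theta_k\abs z\,c\,\sigma^2.$$

\smallskip
\emph{Large values.} If $i\notin\gamma^+$, then $E(X_iY''_\gamma)=0$, and also $\Cov(X_iX_j,Y''_\gamma)=0$ for every $j$. Indeed, either $j\notin N[\gamma]$ and $X_iX_j$ is independent of $\F_\gamma$, or $j\in N[\gamma]$ and $X_i$ is independent of $\F_{\gamma\cup\{j\}}$. Thus
$$p''_\gamma=\sum_{i\in\gamma^+}E(X_iY''_\gamma),\qquad r''_\gamma=\sum_{i,j\in\gamma^+}\Cov(X_iX_j,Y''_\gamma).$$
Let $\bar X_u=X_u\,1\{\abs{X_u}>c\}$ and $\tau(\gamma)=\sum_{v\in\gamma^+}\tau_v$. Then
$$\abs{Y''_\gamma}\le B^k\abs z\sum_{u\in\gamma}\abs{\bar X_u}\prod_{v\in\gamma\setminus\{u\}}\min\{1,\abs{zX_v}\}.$$
Fix $i,j\in\gamma^+$ and $u\in\gamma$. The set $\gamma\setminus N[\{i,j,u\}]$ has a subset of size at least $k/(D+1)-3$ containing no edges. Keep only the factors of the product indexed by this subset. They are independent of each other and of $(X_i,X_j,X_u)$, and their product has mean at most $\theta_k$. Furthermore,
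$$\abs{X_iX_j\bar X_u}\le\abs{\bar X_i}^3+\abs{\bar X_j}^3+\abs{\bar X_u}^3,$$
and this remains true if $X_u$ is replaced by an independent copy. It follows that both $E\abs{X_iX_jY''_\gamma}$ and $E\abs{X_iX_j}\,E\abs{Y''_\gamma}$ are at most $3kB^k\theta_k\abs z\,\tau(\gamma)$. Since $E\abs{Y''_\gamma}\le1$, we also have $(E\abs{X_iY''_\gamma})^2\le E\abs{X_i^2Y''_\gamma}$. Consequently,
$$\abs{r''_\gamma}+\abs{p''_\gamma}^2\le9K^2k^3B^k\theta_k\abs z\,\tau(\gamma).$$
Finally, $\sum_{\abs\gamma=k}\tau(\gamma)\le K^{2k}\sum_v\tau_v$. This proves \eqref{claim}.
\end{proof}

\begin{cor}\label{cumulant}
If $\abs{X_v}\le b$ for all $v$, the cumulants of $S$ satisfy
$$\abs{\kappa_r(S)}\le r!\,(Cb)^{r-2}\sigma^2\qquad\text{for all }r\ge3.$$
\end{cor}

\begin{proof}
Take $c=b$, so that $\beta=b\sigma^2$. Then \eqref{second} holds for $\abs z\le\delta/b$, and Cauchy's estimates apply.
\end{proof}

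The next lemma removes the restriction on $\norm{X_v}_2$ in \eqref{zcond}.

\begin{lem}\label{bounded}
There is $\epsilon>0$, depending only on $D$, such that the following holds if $\sigma=1$ and $\abs{X_v}\le3$ for all $v$.
\begin{itemize}
\item[(a)] If $z=h+it$ with $\abs h\le2$ and $\abs z\le\epsilon/\beta$, then
$$\abs{M(z)-e^{z^2/2}}\le C\beta\abs z^3e^{-t^2/8}.$$
\item[(b)] If $\beta\le\epsilon/3$, then $\abs{P(S>x)-P(Z>x)}\le C\beta e^{-x}$ for all $x\in\mathbb{R}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Take $\epsilon\le\delta/2$, so that $\abs zc\le\delta/2$, and let $H=\{v:\abs z\norm{X_v}_2>\delta\}$. For $v\in H$, we have $2c<\norm{X_v}_2\le c+\tau_v^{1/3}$, whence $\norm{X_v}_2^3\le8\tau_v$. Therefore
\begin{equation}\label{heavy}
\abs H\le\frac{8\beta\abs z^3}{\delta^3},\qquad\sum_{v\in H}E(X_v^2)\le\frac{8\beta\abs z}\delta\le\frac{8\epsilon}\delta.
\end{equation}
If $8\beta\abs z^3<\delta^3$, then $H$ is empty and (a) follows from Lemma \ref{key}. Otherwise, it suffices to prove that $\abs{M(z)}\le Ce^{-t^2/8}$.

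By \eqref{var} and \eqref{heavy}, the variance of $\sum_{v\notin H}X_v$ lies in $[1/2,2]$ if $\epsilon$ is small. Lemma \ref{key} applies to $(X_v:v\notin H)$ and gives
$$\abs{M_{V\setminus H}(z)}\le\exp\bigl(4-t^2/4+C\epsilon\abs z^2\bigr).$$
Let $S_H=\sum_{v\in H}X_v$, and expand $M(z)=\sum_{T\subset V\setminus H}E(e^{zS_H}Y_T)$. Let $T_1$ be the union of those connected components of $T$, in the graph $G$, which contain a neighbor of $H$. Given $T_1$, the set $T\setminus T_1$ is an arbitrary subset of $V\setminus N[H\cup T_1]$. Hence
$$M(z)=\sum_{T_1}E\bigl(e^{zS_H}Y_{T_1}\bigr)\,M_{V\setminus N[H\cup T_1]}(z).$$
By \eqref{ratio} for the family $(X_v:v\notin H)$, the term indexed by $T_1$ has modulus at most
$$e^{6\abs H}\,(\eta/2)^{\abs{T_1}}\,2^{D\abs H+(D+1)\abs{T_1}}\,\abs{M_{V\setminus H}(z)}.$$
Each component of $T_1$ is a polymer containing one of at most $D\abs H$ given vertices. So \eqref{count} implies $\sum_{T_1}(2^K\eta)^{\abs{T_1}}\le(3/2)^{D\abs H}$. Since $\abs H\le C\epsilon\abs z^2$ by \eqref{heavy},
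$$\abs{M(z)}\le(e^63^D)^{\abs H}\abs{M_{V\setminus H}(z)}\le\exp\bigl(4-t^2/4+C\epsilon(4+t^2)\bigr).$$
The constant $C$ does not depend on $\epsilon$, and a small $\epsilon$ gives the required bound.

(b) Let $R(z)=M(z)-e^{z^2/2}$. Let $F$ be the law of $S$, let $F_1(du)=e^uF(du)/M(1)$, and let $\Phi_1$ be the law $N(1,1)$, with characteristic function $\psi$. Note that $1\le M(1)\le C$. The characteristic functions of $F_1$ and $\Phi_1$ differ by
$$\{R(1+it)-R(1)\psi(t)\}/M(1).$$
For $\abs t\le1$, (a) and Cauchy's estimate give $\abs{R'(1+it)}\le C\beta$, so the difference is at most $C\beta\abs t$ in modulus. For $1\le\abs t\le\epsilon/(2\beta)$, it is at most $C\beta\abs t^3e^{-t^2/8}$. By \eqref{esseen}, $d_K(F_1,\Phi_1)\le C\beta$. Finally,
$$P(S>x)-P(Z>x)=M(1)\int_{(x,\infty)}e^{-u}\,(F_1-\Phi_1)(du)+R(1)\int_{(x,\infty)}e^{-u}\,\Phi_1(du),$$
and integration by parts bounds the first integral by $2e^{-x}d_K(F_1,\Phi_1)$.
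\end{proof}

\subsection{Proof of Theorem \ref{graph}}\label{proofgraph}
What remains is a truncation argument of the kind used for independent summands; compare \cite[Chapter 8]{CGS} and \cite[Lemma 12]{JPR}. We assume $\sigma=1$ and write
$$\lambda=\Lambda(1),\quad X'_v=X_v\,1\{\abs{X_v}\le1\},\quad S'=\sum_vX'_v,\quad\mu=E(S'),\quad\sigma'=\sqrt{\Var S'}.$$

\begin{lem}\label{trunc}
There is $\lambda_0\in(0,1)$, depending only on $D$, such that $\lambda\le\lambda_0$ implies
$$\sum_vP(\abs{X_v}>1)\le\lambda,\qquad\abs\mu\le\lambda,\qquad\abs{\sigma'-1}\le C\lambda\le1/3.$$
In this case, the variables $X_v^*=(X'_v-EX'_v)/\sigma'$ satisfy the assumptions of Lemma \ref{bounded} with $c=3\lambda$ and $\beta\le30\lambda\le\epsilon/3$.
\end{lem}

\begin{proof}
Since $\min\{1,L(1)\}\le\lambda<1$, we have $L(1)\le\lambda$. This gives the first bound. With $T_v=X_v-X'_v$, it also gives $\sum_v\abs{EX'_v}=\sum_v\abs{ET_v}\le\lambda$. Next, $\abs{X_uT_v}\le T_u^2+T_v^2$, so
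$$\abs{\Cov(S,S-S')}\le\sum_v\sum_{u\in N[\{v\}]}E\abs{X_uT_v}\le2(D+1)\lambda.$$
Together with \eqref{var}, this yields $\abs{\sigma'^2-1}\le5(D+1)\lambda$. For small $\lambda_0$, we get $\sigma'\ge2/3$ and $\abs{X^*_v}\le3$. If $\abs{X_v^*}>3\lambda$, then $\abs{X'_v}>\lambda$ and $\abs{X_v^*}\le3\abs{X'_v}$. Lemma \ref{tail}(a) gives $L(\lambda)\le1$, and Lemma \ref{tail}(b), with $a=\lambda$ and $y=1$, gives $\beta\le3\lambda+27\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graph}]
Let $x\ge0$ and $y=1+x$. We show that
\begin{equation}\label{goal}
\abs{P(S>x)-P(Z>x)}\le C\Lambda(y)/y^3.
\end{equation}
The case $x<0$ then follows by considering $-S$ and taking left limits.

\smallskip
\emph{Case 1: $\lambda\le\lambda_0$.} Let $x^*=(x-\mu)/\sigma'$. Then $x^*\ge x/2-2$ and $\abs{x^*-x}\le C\lambda y$. Lemmas \ref{trunc} and \ref{bounded}(b) give
\begin{equation}\label{sprime}
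\abs{P(S'>x)-P(Z>x)}\le C\lambda e^{-x^*}+\abs{\Phi(x^*)-\Phi(x)}\le C\lambda\,y\,e^{-x/2}.
\end{equation}
As $x\ge0$ is arbitrary, this shows that $P(S'>u)\le Ce^{-u/3}$ for all real $u$.

Let $W=\sum_v\abs{X_v}\,1\{\abs{X_v}>1\}$. Since $\abs{S-S'}\le W$,
$$\abs{P(S>x)-P(S'>x)}\le P(W>y/8)+\sum_vP\bigl(\abs{X_v}>1,\ S'>x-y/8\bigr).$$
The first term is at most $C\Lambda(y)/y^3$, by Lemma \ref{tail}(c) with $a=1$. Removing from $S'$ the terms indexed by $N[\{v\}]$ changes it by at most $D+1$ and makes it independent of $X_v$. So the sum is at most
$$\sum_vP(\abs{X_v}>1)\,P(S'>x-y/8-2D-2)\le C\lambda\,e^{-y/4}.$$
With \eqref{sprime} and $\lambda\le\Lambda(y)$, this proves \eqref{goal}.

\smallskip
\emph{Case 2: $\lambda>\lambda_0$.} Now $\Lambda(y)>\lambda_0$, so we need only show that $P(S>x)\le C\Lambda(y)/y^3$ for $y\ge4$. If $\Lambda(y)=y$, this is Chebyshev's inequality. Otherwise, let $a=\max\{1,\Lambda(y)\}$. Then $a\le y$, $a\le C\Lambda(y)$ and, by Lemma \ref{tail}(a), $L(a)\le1$.

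Let $\tilde S$ be the sum of the variables $X_v\,1\{\abs{X_v}\le a\}$ minus its mean, and let $W$ be as in Lemma \ref{tail}(c). That mean is at most $L(a)/a\le1$ in absolute value, so $S\le\tilde S+1+W$. By \eqref{var}, $\norm{\tilde S}_2\le1+\sqrt{D+1}$. Corollary \ref{cumulant}, with $b=2a$ and $r=4$, gives $E(\tilde S^4)\le Ca^2$. Hence $E\abs{\tilde S}^3\le(E\tilde S^2\,E\tilde S^4)^{1/2}\le Ca$. Since $x-1-y/8\ge3y/8$,
$$P(S>x)\le P(W>y/8)+P(\tilde S>3y/8)\le C\Lambda(y)/y^3.$$
\end{proof}

\subsection{An explicit constant for sequences}
For $d=1$, the last bound in \eqref{unif} for $d_W$ has an elementary proof which does not use the previous subsections. It combines the martingale of \cite{J21,JPR} with a division into blocks of comparable variance, an idea used for Markov chains and mixing arrays in \cite{DH,HAF}.

\begin{thm}\label{explicit}
If $d=1$ and conditions \eqref{c1}--\eqref{c2} hold, then
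$$d_W(S/\sigma,Z)\le5000\,\{c+U(c)\}\qquad\text{for all }c>0.$$
\end{thm}

\begin{proof}
Let $\sigma=1$, $u=U(c)$ and $b=2c$. An independent coupling shows that $d_W(S,Z)\le\sqrt2$, so we may assume $c,u\le10^{-3}$. Split $X_i$ into the centered versions of $X_i\,1\{\abs{X_i}\le c/m\}$ and $X_i\,1\{\abs{X_i}>c/m\}$, and sum each part over consecutive groups of $m$ indices. This gives $S=\sum_{k=1}^n(\xi_k+\zeta_k)$, where the pairs $(\xi_k,\zeta_k)$ are centered and $1$-dependent, $\abs{\xi_k}\le b$ and $\sum_kE(\zeta_k^2)\le u$. Set $\xi_k=\zeta_k=0$ for all other $k$, and write $\xi(I)$ and $\zeta(I)$ for sums over an interval $I$. Then $E[\zeta(I)^2]\le3\sum_{k\in I}E(\zeta_k^2)$, and so $E[\xi([1,n])^2]\le(1+\sqrt{3u})^2\le1.113$.

\smallskip
\emph{Blocks.} Let $h_k=E(\xi_{k+1}\mid\xi_1,\ldots,\xi_k)$. Then $\abs{h_k}\le b$ and $M_k=\xi([1,k])+h_k$ is a martingale. Call \emph{blocks} the nonempty level sets of $k\mapsto\lfloor E(M_k^2)/(49b^2)\rfloor$ in $[1,n]$. They are intervals, and there are at most $1+1.113/(49b^2)$ of them. If $[k,l]$ is contained in a block, then
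$$\norm{\xi([k,l])}_2=\norm{\xi_k+M_l-M_k+h_k-h_l}_2\le10\,b.$$

\smallskip
\emph{Third moments.} Fix a block $I$. Let $\mathcal{H}_k=\sigma(\xi_i:i\in I,\ i\le k)$, $N_k=E(\xi(I)\mid\mathcal{H}_k)$ and $N^*_k=\max_{j\le k}\abs{N_j}$. The increments $e_k=N_k-N_{k-1}$ satisfy $\abs{e_k}\le3b$. For $k\in I$ not the last index, $\xi(I)-N_k$ is the sum of $\xi_{k+1}-E(\xi_{k+1}\mid\mathcal{H}_k)$ and of $\xi(I\cap[k+2,n])$, and the latter is independent of $\mathcal{H}_k$. Hence $E(\sum_{l>k}e_l^2\mid\mathcal{H}_k)\le(11b)^2$ for all $k\in I$. From
$$\abs{x+e}^3\le\abs x^3+3x\abs xe+3\abs xe^2+\abs e^3,$$
summation by parts and Doob's inequality, we get
\begin{align*}
E\abs{\xi(I)}^3&\le3\,E\sum_k(N^*_k-N^*_{k-1})\sum_{l>k}e_l^2+3b\,E[\xi(I)^2]\\
&\le3\cdot121b^2\cdot20b+300b^3\le(19.7\,b)^3.
\end{align*}

\smallskip
\emph{Stein's method.} Let $f$ be as in \eqref{stein} and let $I=[k,l]$ be a block. For $j=0,1,2$, let $B_j$ be the sum of $\xi_i+\zeta_i$ over $[k-j,l+j]$. With $\partial I=\{k-2,k-1,l+1,l+2\}$, put
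$$P_I=\abs{\xi(I)}+4b,\qquad Q_I=\abs{\zeta(I)}+\sum_{i\in\partial I}\abs{\zeta_i},\qquad R=P_I+Q_I.$$
Since $B_0$ is independent of $S-B_1$, we have $E(B_0S)=E(B_0B_1)$ and
$$E[B_0f(S)]=\int_0^1E[B_0B_1f'(S-\theta B_1)]\,d\theta.$$
Also, $(B_0,B_1)$ is independent of $S-B_2$, and each of $\abs{B_0}$, $\abs{B_1}$, $\abs{B_2}$ and $\abs{B_2-\theta B_1}$ is at most $R$. Comparing both $f'(S-\theta B_1)$ and $f'(S)$ with $f'(S-B_2)$, we obtain
\begin{align*}
\abs{E[B_0f(S)]-E(B_0S)\,Ef'(S)}&\le2E[R^2\min\{1,R\}]+2E(R^2)\,E\min\{1,R\}\\
&\le4E[R^2\min\{1,R\}]\le8E(P_I^3)+100\,E(Q_I^2).
\end{align*}
The second step holds because increasing functions of $R$ are nonnegatively correlated. For the third, note that $R^3\le2P_I^3$ if $Q_I\le P_I/4$, while $R^2\le25Q_I^2$ otherwise. Now sum over the blocks. The terms $E(B_0S)$ add up to $1$, and
$$\sum_IE(P_I^3)\le(23.7b)^3\Bigl(1+\frac{1.113}{49b^2}\Bigr)\le305\,b,\qquad\sum_IE(Q_I^2)\le5\,(3u+4u).$$
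By \eqref{stein}, $d_W(S,Z)\le4880\,c+3500\,u$.
\end{proof}

\begin{rem}
With $2c$ in place of $c$, the bound \eqref{old} reads $30(2c)^{1/3}+360\,U(c)^{1/2}$. It is below the trivial bound $\sqrt2$ only if $c<6\cdot10^{-5}$ and $U(c)<2\cdot10^{-5}$. In this range, $5000\,c\le8\,c^{1/3}$ and $5000\,U(c)\le23\,U(c)^{1/2}$. So Theorem \ref{explicit} is numerically better than \eqref{old} whenever the latter is informative.
\end{rem}

\section{Total variation distance and optimality of the rate}\label{rate}

Let $\phi$ be the characteristic function of $S/\sigma$ and $l=2\int_0^\infty t\abs{\phi(t)}\,dt$. When $d=1$ and $\abs{X_i}\le c\sigma/m$ for all $i$, \cite[Theorem 13]{JPR} bounds $d_{TV}(S/\sigma,Z)$ by a multiple of $c^{1/6}+l^{2/3}c^{1/9}$. In that situation $\Delta(1)\le c$, so the next result is linear in $c$ up to a logarithmic factor.

\begin{thm}\label{tv}
Assume \eqref{c1}--\eqref{c2} and $l<\infty$, and let $\alpha=l\,\Delta(1)$. Then
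$$d_{TV}(S/\sigma,Z)\le C_d\,\alpha\sqrt{\log(e+1/\alpha)}.$$
\end{thm}

\begin{proof}
Let $\sigma=1$ and group the variables into cubes, so that $\lambda\le8\Delta(1)$ by \eqref{group}. From $\abs{\phi(t)}\ge1-t^2/2$ we get $l\ge3/4$, and hence $\lambda\le11\alpha$. We may therefore assume $\lambda\le\lambda_0$. Let $t_0=\epsilon/(90\lambda)$ and let $\tilde\phi$ be the characteristic function of $S'$. Lemmas \ref{trunc} and \ref{bounded}(a) give
$$\int_{-2t_0}^{2t_0}\abs{\tilde\phi(t)-e^{-t^2/2}}\,dt\le C\lambda.$$
Fix a smooth even function $\chi:\mathbb{R}\to[0,1]$ which equals $1$ on $[-1,1]$ and vanishes off $[-2,2]$. Let $k$ be the function with Fourier transform $\chi(t/t_0)$; its $L^1$ norm does not depend on $t_0$. Let $p$ and $\varphi$ be the densities of $S$ and $Z$, and put $q(x)=Ek(x-S)$ and $\tilde q(x)=Ek(x-S')$. By Fourier inversion and Lemma \ref{trunc},
$$\norm{p-q}_\infty\le l/t_0\le C\alpha,\qquad\norm{\tilde q-\varphi}_\infty\le C\lambda,\qquad\norm{q-\tilde q}_1\le2\norm k_1P(S\ne S')\le C\lambda.$$
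Hence, for $R\ge1$,
$$d_{TV}(S,Z)=\int(\varphi-p)^+\le\int_{-R}^R\abs{\varphi-p}+P(\abs Z>R)\le CR\,\alpha+e^{-R^2/2}.$$
Take $R=\sqrt{2\log(e+1/\alpha)}$.
\end{proof}

We turn to optimality. By Theorem \ref{main}, a field with $U\le\ell$ satisfies
$$d_W(S/\sigma,Z)+d_K(S/\sigma,Z)\le C_d\int_0^1\min\{1,\ell(c)\}\,dc.$$
The next theorem shows that this is sharp for each $\ell$. Some lower bound on $\ell$ near $0$ has to be assumed, because every field has $U(0+)\ge3^{-d}$.

\begin{thm}\label{lower}
There is an absolute constant $\kappa>0$ with the following property. Let $\ell:(0,\infty)\to[0,\infty]$ be nonincreasing and right-continuous, with $\ell(c_1)\ge1$ for some $c_1\in(0,1)$. For all $m$ and $d$, there is a field satisfying \eqref{c1}--\eqref{c2} such that $U\le\ell$ and
$$\min\bigl\{d_W(S/\sigma,Z),\,d_K(S/\sigma,Z)\bigr\}\ge\kappa\int_0^1\min\{1,\ell(c)\}\,dc.$$
\end{thm}

\begin{proof}
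Let $\pi$ be the probability measure on $(c_1,1]$ with $\pi((c,1])=\min\{1,\ell(c)\}$ for $0<c<1$. The integral in the statement equals $\theta=\int x\,\pi(dx)$. Let $\nu(dx)=x^{-2}\pi(dx)$, and let $\nu_0<\infty$ be its total mass. For large $n$, let $\xi_1,\ldots,\xi_n$ be independent with law
$$\frac\nu n+\Bigl(1-\frac{\nu_0}n\Bigr)\delta_{-a_n},\qquad\text{where }a_n=\frac1{n-\nu_0}\int x\,\nu(dx)\le c_1.$$
They are centered, and their sum has variance $\sigma^2=1+(n-\nu_0)a_n^2$, which is at least $1$ and tends to $1$. As in \cite{J21}, take $n$ disjoint cubes of side $m$ and set $X_i=\xi_j/m^d$ on the $j$th cube. This field is $m$-dependent, $S=\sum_j\xi_j$ and
$$U(c)=\sigma^{-2}\sum_jE\bigl[\xi_j^2\,1\{\abs{\xi_j}>c\sigma\}\bigr].$$
So $U(c)\le1\le\ell(c)$ for $c\le c_1$, and $U(c)\le\pi((c,\infty))\le\ell(c)$ for $c>c_1$.

As $n\to\infty$, the characteristic function of $S/\sigma$ tends to $e^{-A(t)-iB(t)}$, where
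$$A(t)=\int(1-\cos tx)\,\nu(dx),\qquad B(t)=\int(tx-\sin tx)\,\nu(dx).$$
For $0<t\le1$, we have $A(t)\le1/2$ and $\theta t^3/7\le B(t)\le1/6$. Fix a smooth nonzero function $\chi\ge0$ with compact support in $(0,1)$, and let $f(x)=\int\chi(t)\sin(tx)\,dt$. Then $f$ is an odd Schwartz function, so $Ef(Z)=0$, whereas
$$-\lim_nEf(S/\sigma)=\int\chi(t)\,e^{-A(t)}\sin B(t)\,dt\ge\frac\theta{14\sqrt e}\int t^3\chi(t)\,dt.$$
Since $\abs{Ef(S/\sigma)-Ef(Z)}$ is bounded both by $\norm{f'}_\infty\,d_W(S/\sigma,Z)$ and by $\norm{f'}_1\,d_K(S/\sigma,Z)$, any large $n$ will do.
\end{proof}

Given $c,u\in(0,1)$, apply Theorem \ref{lower} with $\ell=\infty$ on $(0,c)$ and $\ell=u$ on $[c,\infty)$. The integral equals $c+(1-c)u\ge(c+u)/2$. Thus, among the fields with $U(c)\le u$, the supremum of $d_W(S/\sigma,Z)$ has exact order $c+u$, and so has the supremum of $d_K(S/\sigma,Z)$. This answers the question raised in \cite{JPR}.

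\medskip

We next compare Theorem \ref{main} with other bounds. Janisch \cite{JAN} proved that, for a dependency graph of maximum degree $D$ and $q=D+1$,
\begin{equation}\label{janisch}
d_K(S/\sigma,Z)\le250000\,\frac q{\sigma^2}\sum_vE\Bigl[X_v^2\min\Bigl\{1,\frac{q\abs{X_v}}\sigma\Bigr\}\Bigr].
\end{equation}
For an $m$-dependent field, $q\le(2m+1)^d$, and \eqref{janisch} gives a bound of order $\int_0^1U(c)\,dc\ge\Delta(1)$. Now let
$$\Theta_p=m^{d(p-1)}\sigma^{-p}\sum_iE\abs{X_i}^p.$$
For $2<p\le3$, we have $\Delta(y)\le y^{3-p}\Theta_p$. So \eqref{nonunif} contains, up to the constant, the uniform bound of Shergin \cite{SHER} and the nonuniform bound $C_d\Theta_p(1+\abs x)^{-p}$ of Chen and Shao \cite{CS}. For $p>3$, the inequality $U(c)\le\Theta_pc^{2-p}$ gives
$$\Delta(1)\le\frac{p-2}{p-3}\,\Theta_p^{1/(p-2)}.$$
Under dependence, this may be much smaller than $\Theta_3$. Finally, if $\abs{X_i}\le b$ for all $i$, then \eqref{unif} gives the rate $m^db/\sigma$. It involves neither the ratio $\sum_iE(X_i^2)/\sigma^2$ nor the logarithm which appear in \cite[Corollary 4.3]{DMR}, a result for a larger class of mixing sequences.

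\begin{ex}
The following array is taken from \cite{J21}; a variant appears in \cite{JPR}. Let $\xi_i$ and $\eta_i$ be independent symmetric signs, let $0<a<1/2$, and put
$$X_i=n^{-1/2}\xi_i+n^{-a}(\eta_i-\eta_{i-1}),\qquad i=1,\ldots,n.$$
Here $m=d=1$, $\sigma^2=1+2n^{-2a}$ and $\abs{X_i}\le3n^{-a}$. The bound \eqref{old} has order $n^{-a/3}$. The bound \eqref{janisch} has order $n^{1-3a}$, and does not tend to $0$ if $a\le1/3$. Theorem \ref{main} gives $O(n^{-a})$ for both $d_W$ and $d_K$, which is better than either for every $a$.
\end{ex}

Theorem \ref{graph} and Corollary \ref{cumulant} seem to be new even for uniformly bounded variables on graphs of bounded degree. There they show that $\sigma\to\infty$ suffices for the CLT, with rate $1/\sigma$. The cumulant bounds of \cite{J88} and \cite{FMN} are proportional to $\abs V$ rather than to $\sigma^2$, and the criterion of \cite{J88} accordingly requires $\sigma$ to exceed a positive power of $\abs V$. For bounded integer variables, a zero-free disc for the generating function gives a rate of order $\log\abs V/\sigma$ by a theorem of Michelen and Sahasrabudhe \cite{MS}. Lemma \ref{riesz} is what removes the dependence on $\abs V$.

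\medskip

Two questions are not settled here. First, we do not know whether the logarithm in Theorem \ref{tv} is needed. Second, although the dependence on $m$ in \eqref{unif} is optimal, the constant of Theorem \ref{graph} grows quickly with $D$. Hence Theorem \ref{graph} does not supersede \eqref{janisch} for general graphs with $D\to\infty$. It would be interesting to know whether \eqref{nonunif} holds for all dependency graphs with an absolute constant, when $m^d$ is replaced by $D+1$ in the definition of $U$.

\end{document}
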